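\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\sff}{\mathrm{I\!I}}

\begin{document}

\title{\large \textbf{A SHORT PROOF OF GENERIC REGULARITY FOR ISOPERIMETRIC REGIONS IN DIMENSION EIGHT}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Marshall-Stevens, Niu, and Parise: on a closed manifold of dimension eight, all isoperimetric regions have smooth nondegenerate boundary for a generic pair of metric and enclosed volume, and for a generic metric once the volume is prescribed. By Baire's theorem, a singularity occurring for a generic metric would survive every small perturbation. We show that this is incompatible with the existence of a positive Jacobi field near it.
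\end{abstract}

\tableofcontents

\section{Introduction}

Eight is the lowest ambient dimension in which the boundary of an isoperimetric region can be singular. In this dimension there are at most finitely many singular points, by \cite{GMT83} and \cite{M03}, and the examples of \cite{N24} and \cite{MN26} show that they do occur. Marshall-Stevens, Niu, and Parise proved in \cite{MNP25} that they disappear for a generic choice of data. The purpose of this paper is to give a short proof of their two main results, in the following form:

\begin{theorem}\label{thm: pairs}
Let $M$ be a closed manifold of dimension eight. There is an open and dense set of pairs $(g,t)$, with $g$ a smooth Riemannian metric on $M$ and $t \in \mathbb{R}$, for which all isoperimetric regions in $(M,g)$ of volume $t$ have smooth nondegenerate boundary.
\end{theorem}

Here \textit{nondegenerate} means that no non-zero function of integral zero on the boundary is sent to a constant by the Jacobi operator. The volume may also be prescribed in advance:

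\begin{theorem}\label{thm: fixed volume}
Let $M$ be a closed manifold of dimension eight and let $t > 0$. There is an open and dense set of smooth Riemannian metrics $g$ on $M$ for which all isoperimetric regions in $(M,g)$ of volume $t$ have smooth nondegenerate boundary.
\end{theorem}

As in \cite{MNP25}, both statements also hold for $C^{k,\alpha}$ metrics with $k \geq 4$, and within any conformal class; see Theorem \ref{thm: precise}. They are stated in \cite{MNP25} for a countable intersection of open and dense sets. Openness is a routine consequence of Allard's theorem, and the substance of both theorems is density.

\bigskip

For hypersurfaces minimising area in a homology class, generic regularity in dimension eight is due to Smale \cite{S93}. His proof pushes a minimiser to one side and applies the work of Hardt and Simon \cite{HS85}; under a volume constraint it is not clear that the result is still a minimiser. Li and Wang, in \cite{LW20} and \cite{LW25}, developed a different method for minimal hypersurfaces, building on the linear theory of \cite{W20} and the cone decomposition of \cite{E24}. The proof in \cite{MNP25} adapts this method. It establishes a spectral theorem on singular boundaries and a local Sard--Smale theorem, globalises the latter by a cone decomposition, and then removes singular points by induction on a singular capacity. Generic nondegeneracy in the absence of singularities goes back to \cite{W91}, and to \cite{CES23} for isoperimetric regions. More recently, generic uniqueness of isoperimetric regions was proved in all dimensions in \cite{N26}.

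\bigskip

None of these results is used here, and neither is the discreteness of the densities of minimising cones. Apart from linear elliptic theory, we rely only on the classical facts listed in Subsection \ref{subsec: preliminaries}. The deepest of these is the uniqueness of regular tangent cones, which is also an input to \cite{MNP25}.

\subsection{Strategy}

We never follow a process in which singularities are removed. Instead we use Baire's theorem at the outset, to reduce to a situation in which none of them can be removed. For a generic metric, an isoperimetric region $\Omega$ which is singular or degenerate must be \textit{persistent}: every nearby metric has a singular or degenerate isoperimetric region close to $\Omega$, with a point of almost the same density, or more, near each singular point of $\Omega$. This is an instance of the principle, see \cite{F51}, that semicontinuous set-valued maps are generically continuous. It replaces both the cone decomposition and the singular capacity, and it leaves us to show that no region is persistent (Proposition \ref{prop: no persistence}).

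\bigskip

Suppose that $\Omega$ is persistent. A small conformal change makes $\Omega$ strictly stable, and the only possible isoperimetric region in a neighbourhood of itself (Lemma \ref{lem: selection}). This is the bump used by Smale \cite{S93}, corrected for the volume. It rules out degeneracy at once, and it replaces the Sard--Smale theorem. We then perturb the metric again, so as to change the mean curvature of $\partial\Omega$ by a small multiple of a given function $\psi$. Since the singular points persist, the new isoperimetric regions separate from $\Omega$ only slowly near them (Proposition \ref{prop: growth}). In the limit we obtain, for \textit{every} $\psi$, a solution of the linearised equation which grows slowly at the singular set. This is impossible, because near a singular point there is a positive Jacobi field, and it grows quickly (Lemma \ref{lem: obstruction}).

\bigskip

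Two further ideas are borrowed. That singular points of matching density lead to Jacobi fields of slow growth is due to Li and Wang \cite{LW25}, and is used in \cite[Section 4]{MNP25}. Our version is a single estimate for the volume of a symmetric difference, proved by the usual blow-up argument for weighted norms; in this form it also lets us pass the volume constraint to the limit. That a singular point obstructs solvability in a class of slow growth is the principle behind the index count of Carlotto, Li, and Wang \cite{CLW24}, of which Lemma \ref{lem: obstruction} is an elementary counterpart.

\subsection{Structure}

Section \ref{sec: preliminaries} fixes notation and collects standard material. Section \ref{sec: growth} contains the two results on growth at singular points. Section \ref{sec: perturbations} uses them to exclude persistent regions. Section \ref{sec: proof} gives the category argument and completes the proofs of Theorems \ref{thm: pairs} and \ref{thm: fixed volume}.

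\section{Notation and isoperimetric regions}\label{sec: preliminaries}

\subsection{Notation}\label{subsec: notation}

The following conventions are in force throughout:

\begin{itemize}
\item $M$ is a closed smooth manifold of dimension eight. We let $\mathcal{G}$ be either the space of smooth metrics on $M$, or the space of $C^{k,\alpha}$ metrics for some $k \geq 4$ and $\alpha \in (0,1)$, and we let $\mathcal{F}$ be $C^\infty(M)$ or $C^{k,\alpha}(M)$ accordingly. For $g \in \mathcal{G}$ and $f \in \mathcal{F}$ with $f > -1$ we set
$$g_f = (1+f)^{1/4}g.$$
These metrics form the conformal class $[g]$. The volume element, and the area element and mean curvature of a hypersurface $\Sigma$ with $g$-unit normal $\nu$, transform by
\begin{equation}\label{eqn: conformal}
\begin{gathered}
dV_{g_f} = (1+f)\,dV_g, \qquad dA_{g_f} = (1+f)^{7/8}\,dA_g,\\
H_{\Sigma,g_f} = (1+f)^{-1/8}\Big(H_{\Sigma,g} + \frac{7}{8}\,\frac{\nu(f)}{1+f}\Big).
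\end{gathered}
\end{equation}

\item Sets of finite perimeter are taken up to null sets, and their convergence is in $L^1_{\mathrm{loc}}$. We write $\partial E$ for the support of the perimeter measure of $E$, and $\theta_E(x)$ for the seven-dimensional density of this measure at $x$, normalised to be one at regular points. Geodesic balls are denoted by $B_r(p)$ and Euclidean balls by $\mathbb{B}_r(q)$, with $\mathbb{B}_r = \mathbb{B}_r(0)$.

\item $\mathcal{I}(g,t)$ is the collection of \textbf{isoperimetric regions} of volume $t$, i.e.~the minimisers of $\Per_g$ among sets with $\Vol_g = t$. The pair $(g,t)$ is \textbf{admissible} if $t$ is not the volume of a (possibly empty) union of components of $M$. For connected $M$ this says that $t \neq 0, \Vol_g(M)$.

\item For $\Omega \in \mathcal{I}(g,t)$ we write $\Sigma$ for the regular part of $\partial\Omega$, $\Sing(\Sigma) = \partial\Omega\setminus\Sigma$, and $\nu$ for the outward unit normal. The \textbf{Jacobi operator} and its quadratic form are
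\begin{gather*}
L_{\Sigma,g} = \Delta_\Sigma + |\sff_\Sigma|^2 + \mathrm{Ric}_g(\nu,\nu),\\
Q(\phi) = \int_\Sigma |\nabla\phi|^2 - \big(|\sff_\Sigma|^2 + \mathrm{Ric}_g(\nu,\nu)\big)\phi^2 \, dA_g.
\end{gather*}
Our signs are such that $-L_{\Sigma,g}$ is the linearisation of the mean curvature. We call $\Omega$ \textbf{good} if $\Sing(\Sigma) = \emptyset$ and $\Sigma$ is \textbf{nondegenerate}, meaning that $u = 0$ is the only function with $\int_\Sigma u \, dA_g = 0$ and $L_{\Sigma,g}u$ constant. Otherwise $\Omega$ is \textbf{bad}.

\item We set $\rho = \min\{1,\mathrm{dist}_g(\cdot,\Sing(\Sigma))\}$. For small $r$, $\zeta_r$ is a cutoff function with $\zeta_r = 0$ on $\{\rho \leq r\}$, $\zeta_r = 1$ on $\{\rho \geq 2r\}$, and $|\nabla\zeta_r| \leq C/r$.

\item To blow up at $p \in M$ we use a fixed smooth chart centred at $p$ in which $g(p)$ is the Euclidean metric. We write $r^{-1}E$ for the dilate of $E$ in this chart, and rescale metrics accordingly.
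\end{itemize}

\subsection{Preliminaries on isoperimetric regions}\label{subsec: preliminaries}

We begin by exchanging the volume constraint for a penalty, by a well-known argument (see for instance \cite{EF11}):

\begin{lemma}\label{lem: penalty}
If $(g,t)$ is admissible then there is $\Lambda > 0$ such that, for all $(g',t')$ sufficiently close to $(g,t)$ in $C^4 \times \mathbb{R}$, all $\Omega \in \mathcal{I}(g',t')$, and all sets $E$ of finite perimeter,
\begin{equation}\label{eqn: penalty}
\Per_{g'}(\Omega) \leq \Per_{g'}(E) + \Lambda\,|\Vol_{g'}(E) - t'|.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are $(g_j,t_j) \to (g,t)$, with $0 \leq t_j \leq \Vol_{g_j}(M)$, such that the functional $\Per_{g_j} + j|\Vol_{g_j} - t_j|$ has a minimiser $E_j$ whose volume is not $t_j$. The minimum values are bounded, by comparison with the sublevel sets of a Morse function, so a subsequence of the $E_j$ converges to a set $E$ with $\Vol_g(E) = t$. By admissibility there is a smooth vector field $X$ with $\int_E \mathrm{div}_g X \, dV_g \neq 0$. For large $j$, the flow of $X$ or of $-X$ initially moves the volume of $E_j$ towards $t_j$ at a rate at least $c > 0$, and changes its perimeter at a rate at most $C$, with $c$ and $C$ independent of $j$. This contradicts minimality once $j > C/c$.
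\end{proof}

Thus isoperimetric regions are uniformly almost minimising. We will use the following classical facts about them, for an admissible pair $(g,t)$ and $\Omega \in \mathcal{I}(g,t)$.

\begin{enumerate}[(F1)]
\item \textit{Regularity and stability} (\cite{GMT83}, \cite{M03}, \cite{BdE88}). The set $\Sing(\Sigma)$ is finite, and consists of the points where $\theta_\Omega > 1$. The hypersurface $\Sigma$ is embedded, has constant mean curvature, and is smooth if $g$ is (of class $C^{k+1,\alpha}$ if $g$ is $C^{k,\alpha}$). Moreover, $Q(\phi) \geq 0$ for all $\phi \in C^1_c(\Sigma)$ of integral zero.

\item \textit{Compactness} (\cite[Part III]{M12}, \cite[Chapters 4, 5, and 7]{S83A}, and Schauder estimates). Let $(g_j,t_j) \to (g,t)$ in $C^4 \times \mathbb{R}$ and $E_j \in \mathcal{I}(g_j,t_j)$. Then a subsequence of the $E_j$ converges to an element of $\mathcal{I}(g,t)$, and for any $r_j \to 0$ a subsequence of the blow-ups $r_j^{-1}E_j$ at a given point converges to a perimeter minimiser in $\mathbb{R}^8$. In both cases, and also for convergent sequences of perimeter minimisers, the boundaries converge as measures, locally in Hausdorff distance, and as single $C^3$ graphs near each regular point of the limit. The density is upper semicontinuous under joint convergence of the set and the point.

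\item \textit{Monotonicity} (\cite[Chapter 28]{M12}). If $F \subset \mathbb{R}^8$ is a perimeter minimiser and $q \in \partial F$, then $R^{-7}\Per(F;\mathbb{B}_R(q))$ is non-decreasing in $R$, and is constant only if $F$ is a cone with vertex $q$.

\item \textit{Uniqueness of tangent cones} (\cite[Theorem 5]{S83B}; see also \cite[Theorem 1.5]{ESV19}). At each $p \in \Sing(\Sigma)$ the sets $r^{-1}\Omega$ converge, as $r \to 0$, to a perimeter minimising cone $\mathbf{E}_p$. Its boundary $\mathbf{C}_p$ is not a hyperplane and is smooth away from the origin. The link $S = \mathbf{C}_p \cap \partial\mathbb{B}_1$ is connected, by \cite{F66}.

\item \textit{Simons' inequalities} (\cite[Section 6.1]{S68}). Let $\mu_1 < \mu_2 \leq \cdots \to \infty$ be the eigenvalues of $-(\Delta_S + |\sff_S|^2)$ on such a link, with orthonormal eigenfunctions $\varphi_i$ and $\varphi_1 > 0$. Then $-\frac{25}{4} \leq \mu_1 \leq -6$.
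\end{enumerate}

By (F2) and (F4), near $p$ the hypersurface $\Sigma$ is a graph over $\mathbf{C}_p$ whose scale invariant $C^3$ norm tends to zero at $p$. This gives \textbf{conical coordinates} $(r,z) \in (0,r_0) \times S$ on $\Sigma$. It follows that $\Sigma$ has finitely many components, that $|\sff_\Sigma| \leq C\rho^{-1}$, and that $\Sigma \cap \{\rho \leq r\}$ has area at most $Cr^7$. It also follows that the rescaled Harnack inequality and interior estimates for $L_{\Sigma,g}$ (see \cite{GT01}) hold on annuli around $p$, with constants independent of the scale.

\bigskip

If $v$ is a Jacobi field on $\mathbf{C}_p\setminus\{0\}$, then $v_i(r) = \int_S v(rz)\varphi_i(z)\,dz$ solves $r^2v_i'' + 6rv_i' = \mu_iv_i$. Hence
\begin{equation}\label{eqn: modes}
v_i(r) = c_i^+r^{\gamma_i^+} + c_i^-r^{\gamma_i^-}, \qquad \gamma_i^\pm = -\tfrac{5}{2} \pm \sqrt{\mu_i + \tfrac{25}{4}},
\end{equation}
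with a factor $\log r$ in the second term if $\gamma_i^+ = \gamma_i^-$. The exponents form a discrete set $\Gamma(\mathbf{C}_p) \subset \mathbb{R}$, and (F5) gives $\gamma_1^\pm \in [-3,-2]$.

\begin{lemma}\label{lem: open}
Let $(g_j,t_j)$ converge to an admissible pair $(g,t)$, and let $\Omega_j \in \mathcal{I}(g_j,t_j)$ converge to $\Omega$. If every $\Omega_j$ is bad, then so is $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $\Sing(\Sigma) = \emptyset$. By (F2), for large $j$ the boundaries $\Sigma_j$ are regular and converge to $\Sigma$ in $C^3$. They are therefore degenerate, so there are $u_j$ of integral zero with $L_{\Sigma_j,g_j}u_j = \lambda_j \in \mathbb{R}$ and $\Vert u_j\Vert_{L^2} + |\lambda_j| = 1$. By elliptic estimates a subsequence converges to a function $u$ of integral zero with $L_{\Sigma,g}u = \lambda \in \mathbb{R}$ and $\Vert u\Vert_{L^2} + |\lambda| = 1$. Then $u \neq 0$, so $\Sigma$ is degenerate.
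\end{proof}

\subsection{Linearisation}

The next lemma is the usual way of producing Jacobi fields, phrased in terms of volumes. We will apply it once on a tangent cone and once on $\Sigma$.

\begin{lemma}\label{lem: linearisation}
Let $g_j \to g$ in $C^4_{\mathrm{loc}}$ on a manifold $U$. Let $E_j$ and $F_j$ converge to the same set, with both boundaries converging locally as single $C^3$ graphs to a regular hypersurface $N$ of constant mean curvature. Suppose that $\partial E_j$ has constant mean curvature $H_j$ with respect to $g_j$, and that $a_j > 0$ are such that:
\begin{enumerate}[(i)]
\item $a_j^{-1}\Vol_{g_j}((E_j\Delta F_j)\cap K)$ is bounded for each compact $K \subset U$.
\item $a_j^{-1}(H_{\partial F_j,g_j} - H_j)$ converges locally uniformly to a function $\varphi \in C^1(N)$.
\end{enumerate}
Then there is $u \in C^2(N)$ with $L_{N,g}u = \varphi$ such that, along a subsequence and as Radon measures on $U$,
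$$a_j^{-1}(\mathbf{1}_{E_j} - \mathbf{1}_{F_j})\,dV_{g_j} \rightharpoonup u\,dA_g \qquad \text{and} \qquad a_j^{-1}\mathbf{1}_{E_j\Delta F_j}\,dV_{g_j} \rightharpoonup |u|\,dA_g.$$
\end{lemma}

\begin{proof}
Over compact subsets of $N$, write $\partial E_j$ and $\partial F_j$ as the normal graphs of functions $v_j, \bar{v}_j \to 0$, and set $u_j = (v_j - \bar{v}_j)/a_j$. Subtracting the two mean curvature equations gives
$$L_ju_j = a_j^{-1}(H_{\partial F_j,g_j} - H_j),$$
where $-L_j$ is the linearised mean curvature operator of $g_j$, averaged over the segment from $v_j$ to $\bar{v}_j$. The coefficients of $L_j$ converge locally uniformly to those of $L_{N,g}$. By (i) the $u_j$ are bounded in $L^1_{\mathrm{loc}}$, and hence by interior estimates in $W^{2,q}_{\mathrm{loc}}$ for all $q < \infty$. A subsequence thus converges in $C^1_{\mathrm{loc}}$ to a solution of $L_{N,g}u = \varphi$, which is $C^2$ by Schauder theory. The convergence of the measures follows by integrating along normal geodesics, as $E_j\Delta F_j$ is locally the region between the two graphs.
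\end{proof}

\section{Growth rates at singular points}\label{sec: growth}

In this section and the next we fix an admissible pair $(g,t)$ and a region $\Omega \in \mathcal{I}(g,t)$, and write $L = L_{\Sigma,g}$. Integrals over $\Sigma$ are taken with respect to $dA_g$. We also fix
$$\beta \in (0,1) \quad \text{such that} \quad -\beta \notin \Gamma(\mathbf{C}_p) \text{ for all } p \in \Sing(\Sigma).$$
We say that $u \in C^2(\Sigma)$ has \textbf{slow growth} if $|u| + \rho|\nabla u| \leq C\rho^{-\beta}$ for some $C$. (This is a variant of the notion with the same name in \cite{LW25} and \cite{MNP25}.)

\subsection{An obstruction to slow growth}

\begin{lemma}\label{lem: obstruction}
If $\Sing(\Sigma) \neq \emptyset$, then there is $\psi \in C^1_c(\Sigma)$ for which the problem
\begin{equation}\label{eqn: linear problem}
L_{\Sigma,g}u - \psi \text{ is constant}, \qquad \int_\Sigma u = 0,
\end{equation}
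has no solution of slow growth.
\end{lemma}

\begin{proof}
Fix $p \in \Sing(\Sigma)$. We first construct a solution of $L\xi = 0$ near $p$ with
\begin{equation}\label{eqn: xi}
C^{-1}\rho^{-1} \leq \xi \leq C\rho^{-4} \qquad \text{and} \qquad |\nabla\xi| \leq C\rho^{-5}.
\end{equation}
For some $r_0 > 0$ we have $Q \geq 0$ on $C^1_c(W)$, where $W = (0,r_0)\times S$ in conical coordinates. Indeed, otherwise $Q$ is negative on two functions with disjoint supports, and a non-trivial combination of them has integral zero, contradicting (F1). We now argue as in \cite{FS80}. The first Dirichlet eigenvalue of $-L$ is positive on each annulus $(s,r_0 - s)\times S$, by strict domain monotonicity, so there is a positive Jacobi field on it with boundary values one. Normalising at a fixed point and letting $s \to 0$, the Harnack inequality gives $\xi > 0$ on $W$ with $L\xi = 0$.

\bigskip

Let $\bar{\xi}(r) = \int_S \xi(r,z)\varphi_1(z)\,dz$. For any $r_j \to 0$, the Harnack inequality shows that a subsequence of the functions $\xi(r_jr,z)/\bar{\xi}(r_j)$ converges to a positive Jacobi field $v$ on $\mathbf{C}_p\setminus\{0\}$. Since $v_1 > 0$ on all of $(0,\infty)$, in \eqref{eqn: modes} there is no logarithmic term and $c_1^\pm \geq 0$. As $\gamma_1^\pm \in [-3,-2]$, we get $4 \leq v_1(1/2)/v_1(1) \leq 8$. It follows that
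$$2 \leq \bar{\xi}(r/2)/\bar{\xi}(r) \leq 16$$
for all small $r$. Iterating this, and using the Harnack inequality and the gradient estimate, we obtain \eqref{eqn: xi}.

\bigskip

Cutting off $\xi$ and adding a compactly supported function, we find $\phi \in C^3(\Sigma)$ of integral zero which equals $\xi$ near $p$ and vanishes near the other singular points. Then $L\phi \in C^1_c(\Sigma)$. Suppose that \eqref{eqn: linear problem} has a solution $u_\psi$ of slow growth for every $\psi \in C^1_c(\Sigma)$, and set $G = \phi - u_{L\phi}$. Then $LG$ is constant, $\int_\Sigma G = 0$, and $|G| + \rho|\nabla G| \leq C\rho^{-4}$. For any $\psi$ we have
$$\int_\Sigma \zeta_r\,(G\,Lu_\psi - u_\psi LG) = \int_\Sigma \nabla\zeta_r\cdot(u_\psi\nabla G - G\,\nabla u_\psi) = O(r^{7}\cdot r^{-1}\cdot r^{-5-\beta}) = O(r^{1-\beta}).$$
As $G$ and $u_\psi$ have integral zero, the left-hand side tends to $\int_\Sigma G\psi$ as $r \to 0$. Hence $\int_\Sigma G\psi = 0$ for all $\psi$, so $G = 0$ and $\phi$ has slow growth. Since $\beta < 1$, this contradicts the lower bound in \eqref{eqn: xi}.
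\end{proof}

\subsection{A growth estimate for nearby regions}

We now consider isoperimetric regions for nearby metrics which retain the singular points of $\Omega$. Balls are taken with respect to $g$.

\begin{definition}\label{def: close}
Given $\eta > 0$, a region $E \in \mathcal{I}(g_f,t)$ is \textbf{$\eta$-close} to $\Omega$ if $\Vol_g(E\Delta\Omega) \leq \eta$ and, for each $p \in \Sing(\Sigma)$, there is $p' \in B_\eta(p)$ with $\theta_E(p') \geq \theta_\Omega(p) - \eta$.
\end{definition}

\begin{proposition}[Growth estimate]\label{prop: growth}
There are $\eta_1 > 0$ and $C > 0$ with the following property. Let $\Vert f\Vert_{C^4} \leq \eta_1$, let $E \in \mathcal{I}(g_f,t)$ be $\eta_1$-close to $\Omega$, and let $H_E$ be the mean curvature of $\partial E$ with respect to $g_f$. Then for all $p \in \Sing(\Sigma)$ and $r > 0$,
$$\Vol_g\big((E\Delta\Omega)\cap B_r(p)\big) \leq C\,r^{7-\beta}\Big(\Vol_g(E\Delta\Omega) + \sup_\Sigma|H_{\Sigma,g_f} - H_E|\Big).$$
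\end{proposition}

\begin{proof}
If not, then after passing to a subsequence there are $p \in \Sing(\Sigma)$, functions $f_j \to 0$ in $C^4$, and regions $E_j \in \mathcal{I}(g_{f_j},t)$ which are $\frac{1}{j}$-close to $\Omega$, such that
$$\sup_{r > 0}\, r^{\beta-7}m_j(r) > jD_j.$$
Here $m_j(r) = \Vol_g((E_j\Delta\Omega)\cap B_r(p))$, and $D_j$ is the bracket on the right-hand side of the statement. As $m_j(r) \leq C\min\{1,r^8\}$, the supremum is attained at some $r_j > 0$. As $0 < m_j(r_j) \leq D_j$, we have $r_j \to 0$. The numbers $a_j = r_j^{-8}m_j(r_j)$ are positive and bounded, and our choices give
\begin{equation}\label{eqn: maximal scale}
r_j^{-8}m_j(Rr_j) \leq a_jR^{7-\beta} \text{ for all } R > 0, \qquad \text{and} \qquad r_jD_j = o(a_j).
\end{equation}
Write $\mathbf{E} = \mathbf{E}_p$ and $\mathbf{C} = \mathbf{C}_p$. By (F2) and (F4) we have $r_j^{-1}\Omega \to \mathbf{E}$ and, along a subsequence, $r_j^{-1}E_j \to F$ for a perimeter minimiser $F$. By \eqref{eqn: maximal scale},
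\begin{equation}\label{eqn: F}
\Vol\big((F\Delta\mathbf{E})\cap\mathbb{B}_R\big) \leq CR^{7-\beta} \quad \text{for all } R > 0.
\end{equation}

\bigskip

We claim that $F = \mathbf{E}$. By Definition \ref{def: close} there are points $p_j \to p$ with $\liminf\theta_{E_j}(p_j) \geq \theta_\Omega(p) > 1$. Let $d_j = |p_j|$ in the chart at $p$. If $d_j/r_j \to \infty$ along a subsequence, then \eqref{eqn: maximal scale} gives
$$d_j^{-8}m_j(Rd_j) \leq a_j(r_j/d_j)^{1+\beta}R^{7-\beta} \to 0,$$
so that $d_j^{-1}E_j \to \mathbf{E}$. Any limit of $p_j/d_j$ is then a point of the unit sphere at which $\mathbf{E}$ has density greater than one, which is impossible. We may thus assume that $p_j/r_j \to q \in \mathbb{R}^8$, and then $\theta_F(q) \geq \theta_\Omega(p) = \theta_{\mathbf{E}}(0)$.

\bigskip

On the other hand, \eqref{eqn: F} shows that $R^{-1}F \to \mathbf{E}$ as $R \to \infty$, so the density of $F$ at infinity is $\theta_{\mathbf{E}}(0)$. By (F3), $F$ is a cone with vertex $q$, and therefore $F = \mathbf{E} + q$. Rescaled, \eqref{eqn: F} now reads
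$$\Vol\big(((\mathbf{E} + q/R)\Delta\mathbf{E})\cap\mathbb{B}_1\big) \leq CR^{-1-\beta} = o(1/R).$$
Thus the distributional derivative of $\mathbf{1}_{\mathbf{E}}$ in the direction $q$ vanishes in $\mathbb{B}_1$, and by homogeneity everywhere. So $F = \mathbf{E} + q = \mathbf{E}$, as claimed.

\bigskip

We can now apply Lemma \ref{lem: linearisation} on $\mathbb{R}^8\setminus\{0\}$ to the sets $r_j^{-1}E_j$ and $r_j^{-1}\Omega$ and the rescalings of $g_{f_j}$. The mean curvatures differ by at most $r_jD_j$, so by \eqref{eqn: maximal scale} the hypotheses hold with $\varphi = 0$. We obtain a Jacobi field $v$ on $\mathbf{C}\setminus\{0\}$ with
$$\int_{\mathbf{C}\cap\mathbb{B}_R}|v| \leq R^{7-\beta} \text{ for all } R > 0, \qquad \text{and} \qquad \int_{\mathbf{C}\cap(\mathbb{B}_1\setminus\mathbb{B}_{1/2})}|v| \geq 1 - 2^{\beta-7} > 0,$$
where the second bound uses that equality holds in \eqref{eqn: maximal scale} at $R = 1$. By the first bound, the average of each $|v_i|$ over $[R,2R]$ is at most $C_iR^{-\beta}$. Since $\gamma_i^\pm \neq -\beta$, letting $R \to 0$ and $R \to \infty$ in \eqref{eqn: modes} forces $v_i = 0$ for every $i$. Hence $v = 0$, contradicting the second bound.
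\end{proof}

\section{Metric perturbations and persistence}\label{sec: perturbations}

\subsection{Isolating a minimiser}

Our first perturbation leaves the volume of $\Omega$ and the geometry of $\Sigma$ unchanged. The point is that it increases the perimeter of a nearby region to second order in its distance from $\Omega$, but affects its volume only to third order.

\begin{lemma}\label{lem: selection}
There are $\eta_2 > 0$ and $w \in \mathcal{F}$, with $w = 0$ near $\Sing(\Sigma)$, $w = |\nabla w| = 0$ on $\Sigma$, and $\int_\Omega w\,dV_g = 0$, such that for all $\varepsilon \in (0,\eta_2]$:
\begin{enumerate}
\item If $E \in \mathcal{I}(g_{\varepsilon w},t)$ and $\Vol_g(E\Delta\Omega) \leq \eta_2$, then $E = \Omega$.
\item If $u$ has slow growth, $\int_\Sigma u = 0$, and $L_{\Sigma,g_{\varepsilon w}}u$ is constant, then $u = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Around one point in each component of $\Sigma$, choose a coordinate cylinder $\{(x,y) \in \mathbb{R}^7\times\mathbb{R} \,|\, |x|,|y| < 2\}$, as regular as $\Sigma$, in which $\Omega = \{y < 0\}$. We take these finitely many cylinders to be disjoint from each other and from a neighbourhood of $\Sing(\Sigma)$. Let $\chi : \mathbb{R} \to [0,1]$ be smooth, supported in $(-1,1)$, and equal to one near zero. Let $w = \chi(|x|)\chi(y)y^2$ in each cylinder and $w = 0$ elsewhere. Then subtract a smooth bump function, supported in a small closed ball $K$ in the interior of $\Omega$, so that $\int_\Omega w\,dV_g = 0$. By \eqref{eqn: conformal}, $\Omega$ has the same volume and perimeter for $g_{\varepsilon w}$ as for $g$.

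\bigskip

For part 1, let $\delta > 0$ be small. By (F2), if $\eta_2$ is small enough then $\partial E$ and $E\Delta\Omega$ do not meet $K$, and in the part $\{|x|,|y| < 1\}$ of each cylinder we have $E = \{y < v(x)\}$ with $|v| \leq \delta$. Let $J$ be the sum over the cylinders of $\int\chi(|x|)v^2\,dx$. By \eqref{eqn: conformal}, with $c, C > 0$ independent of $\varepsilon$, $\delta$, and $E$,
\begin{gather*}
\Per_{g_{\varepsilon w}}(E) \geq \Per_g(E) + c\,\varepsilon J,\\
|\Vol_g(E) - t| = \varepsilon\,\Big|\int_E w\,dV_g - \int_\Omega w\,dV_g\Big| \leq C\varepsilon\delta J.
\end{gather*}
Using the minimality of $E$, and then \eqref{eqn: penalty} for $\Omega$, we find that
$$\Per_g(\Omega) \geq \Per_{g_{\varepsilon w}}(E) \geq \Per_g(E) + c\,\varepsilon J \geq \Per_g(\Omega) + (c - C\Lambda\delta)\,\varepsilon J.$$
Taking $\delta < c/(C\Lambda)$ gives $J = 0$. Hence $E \in \mathcal{I}(g,t)$, and $E$ agrees with $\Omega$ near a point of each component of $\Sigma$. In particular, the two boundaries have the same constant mean curvature. Removing the finitely many singular points of $\partial E$ does not disconnect any component of $\Sigma$, so by unique continuation \cite{A57} the sets $E$ and $\Omega$ agree near all remaining points of $\Sigma$. Their perimeters being equal, $\mathbf{1}_E - \mathbf{1}_\Omega$ is locally constant on $M$. It vanishes if $\eta_2$ is less than the volume of each component of $M$.

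\bigskip

For part 2, linearising the last formula in \eqref{eqn: conformal} gives
$$L_{\Sigma,g_{\varepsilon w}} = L - V, \qquad V = \tfrac{7}{8}\,\varepsilon\,\nabla^2w(\nu,\nu).$$
Here $V \geq 0$, and $V > 0$ on a non-empty open subset of each component of $\Sigma$. Since $u$ has slow growth, $|\nabla u|^2 + \rho^{-2}u^2$ is integrable. Multiplying the equation $(L - V)u = \lambda$ by $\zeta_ru$ and integrating by parts, with an error $O(r^{5-2\beta})$, we obtain as $r \to 0$ that
$$Q(u) + \int_\Sigma Vu^2 = -\lambda\int_\Sigma u = 0.$$
Fix $\phi_0 \in C^1_c(\Sigma)$ of integral one and let $c_r = \int_\Sigma\zeta_ru$, so that $c_r \to 0$. By (F1) we have $Q(u) = \lim_{r\to0}Q(\zeta_ru - c_r\phi_0) \geq 0$. Therefore $u = 0$ wherever $V > 0$. This gives $\lambda = 0$, and then $u = 0$ on $\Sigma$ by unique continuation.
\end{proof}

\subsection{Non-existence of persistent regions}

\begin{definition}\label{def: persistent}
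The region $\Omega \in \mathcal{I}(g,t)$ is \textbf{persistent} if for each $\eta > 0$ there is an open neighbourhood $\mathcal{N}$ of $0$ in $\mathcal{F}$ such that, for every $f \in \mathcal{N}$, some bad region in $\mathcal{I}(g_f,t)$ is $\eta$-close to $\Omega$.
\end{definition}

\begin{proposition}\label{prop: no persistence}
If $(g,t)$ is admissible, then no region $\Omega \in \mathcal{I}(g,t)$ is persistent.
\end{proposition}

\begin{proof}
Suppose that $\Omega$ is persistent. Take $\eta = \min\{\eta_1,\eta_2\}$, with $\eta_1$, $\eta_2$, and $w$ as in Proposition \ref{prop: growth} and Lemma \ref{lem: selection}. Let $\mathcal{N}$ be as in Definition \ref{def: persistent}, shrunk so that $\Vert f\Vert_{C^4} \leq \eta$ and $(g_f,t)$ is admissible for all $f \in \mathcal{N}$. Fix $\varepsilon \in (0,\eta]$ with $\varepsilon w \in \mathcal{N}$, and set $g' = g_{\varepsilon w}$.

\bigskip

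Some bad region in $\mathcal{I}(g',t)$ is $\eta$-close to $\Omega$, and by Lemma \ref{lem: selection} part 1 it is $\Omega$ itself. If $\Sing(\Sigma)$ were empty, then part 2 of that lemma would say that $\Omega$ is good for $g'$. Hence $\Omega \in \mathcal{I}(g',t)$ and $\Sing(\Sigma) \neq \emptyset$. We will show that, for the metric $g'$, problem \eqref{eqn: linear problem} has a solution of slow growth for every $\psi \in C^1_c(\Sigma)$. This contradicts Lemma \ref{lem: obstruction}; note that $g' = g$ along $\Sigma$ and near $\Sing(\Sigma)$, so the two metrics give the same area measure on $\Sigma$ and the same notion of slow growth.

\bigskip

Given $\psi$, choose $h \in C^1(M)$ with
$$h = 0 \text{ and } \tfrac{7}{8}\nu(h) = \psi \text{ on } \Sigma, \qquad \int_\Omega h\,dV_g = 0.$$
(Near the support of $\psi$ take $\frac{8}{7}\psi$ times the signed distance to $\Sigma$, cut this off, and subtract a bump function inside $\Omega$.) Choose smooth $h_j \to h$ in $C^1$, and then $s_j > 0$ tending to zero so quickly that $s_jh_j \to 0$ in $\mathcal{F}$. Let $f_j = \varepsilon w + s_jh_j$ and $g_j = g_{f_j}$, and write $H = H_{\Sigma,g}$. By \eqref{eqn: conformal},
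\begin{equation}\label{eqn: expansion}
H_{\Sigma,g_j} = H + s_j\psi + o(s_j) \text{ uniformly on } \Sigma, \qquad \Vol_{g_j}(\Omega) = t + o(s_j).
\end{equation}
For large $j$ we have $f_j \in \mathcal{N}$, so there is $E_j \in \mathcal{I}(g_j,t)$ which is $\eta$-close to $\Omega$. By (F2) and Lemma \ref{lem: selection} part 1, $E_j \to \Omega$. Let $H_j$ be the mean curvature of $\partial E_j$, and set
$$a_j = \Vol_{g_j}(E_j\Delta\Omega) + |H - H_j| + s_j.$$
Along a subsequence, $(H - H_j)/a_j \to \lambda$ and $s_j/a_j \to c \geq 0$. Lemma \ref{lem: linearisation}, applied on $M\setminus\Sing(\Sigma)$ with $F_j = \Omega$, yields $u \in C^2(\Sigma)$ with
$$L_{\Sigma,g'}u = c\psi + \lambda.$$

\bigskip

By Proposition \ref{prop: growth} and \eqref{eqn: expansion}, for all $p \in \Sing(\Sigma)$ and $r > 0$ we have
$$a_j^{-1}\Vol_{g_j}\big((E_j\Delta\Omega)\cap B_r(p)\big) \leq Cr^{7-\beta},$$
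with $C$ independent of $j$. This has two consequences. First, $\int_{\Sigma\cap B_r(p)}|u| \leq Cr^{7-\beta}$; as $L_{\Sigma,g'}u$ is bounded, the rescaled interior estimates show that $u$ has slow growth. Second, the measures in Lemma \ref{lem: linearisation} lose no mass at $\Sing(\Sigma)$, so their integrals over $M$ converge. By \eqref{eqn: expansion} and the definition of $a_j$, this gives
$$\int_\Sigma u = \lim_{j\to\infty}\frac{t - \Vol_{g_j}(\Omega)}{a_j} = 0 \qquad \text{and} \qquad \int_\Sigma|u| + |\lambda| + c = 1.$$
If $c = 0$, then Lemma \ref{lem: selection} part 2 gives $u = 0$ and hence $\lambda = 0$, contradicting the last identity. So $c > 0$, and $u/c$ is the required solution of \eqref{eqn: linear problem}.
\end{proof}

\section{Proof of Theorems \ref{thm: pairs} \& \ref{thm: fixed volume}}\label{sec: proof}

Both theorems are contained in the following statement, in which $\mathcal{G}$ may be any of the spaces of metrics from Subsection \ref{subsec: notation}:

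\begin{theorem}\label{thm: precise}
Let $\mathcal{U}$ be the set of admissible pairs $(g,t)$ for which every region in $\mathcal{I}(g,t)$ is good. Then $\mathcal{U}$ is open in $\mathcal{G}\times\mathbb{R}$, and for each $t \neq 0$ and $\bar{g} \in \mathcal{G}$ the set $\{g \in [\bar{g}] \,|\, (g,t) \in \mathcal{U}\}$ is dense in $[\bar{g}]$. In particular, $\mathcal{U}$ meets each of $\mathcal{G}\times\mathbb{R}$, $\mathcal{G}\times\{t\}$, $[\bar{g}]\times\mathbb{R}$, and $[\bar{g}]\times\{t\}$ in a relatively open and dense set.
\end{theorem}

\begin{proof}
Admissibility is an open condition, so $\mathcal{U}$ is open by (F2) and Lemma \ref{lem: open}.

\bigskip

For density, let $X$ be the set of $g \in [\bar{g}]$ with $(g,t)$ admissible. It is open in $[\bar{g}]$, and it is dense because we may scale the metric by a constant. It is homeomorphic to an open subset of $\mathcal{F}$, and so is a Baire space.

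\bigskip

In each of the separable metrisable spaces $L^1(M)$ and $M$, fix a countable family of closed sets which contains arbitrarily small neighbourhoods of every point. Consider a set $\mathcal{B}$ from the first family, an integer $n \geq 0$, sets $D_1,\dots,D_n$ from the second family, and rational numbers $\theta_1,\dots,\theta_n$. To these data we associate the set
$$Z = \left\{g \in X \;\middle|\; \begin{array}{l}\text{there is a bad } E \in \mathcal{I}(g,t) \text{ with } \mathbf{1}_E \in \mathcal{B}, \text{ and there}\\ \text{are } p_i \in D_i \text{ with } \theta_E(p_i) \geq \theta_i \text{ for } i = 1,\dots,n\end{array}\right\}.$$
By (F2) and Lemma \ref{lem: open}, $Z$ is closed in $X$, so its topological boundary in $X$ is nowhere dense. There are countably many sets $Z$. By Baire's theorem, the metrics which lie on the boundary of none of them are dense in $X$.

\bigskip

Let $g$ be such a metric, and suppose that $\Omega \in \mathcal{I}(g,t)$ is bad, with singular points $p_1,\dots,p_n$ (possibly $n = 0$). Given $\eta > 0$, choose the data so that $\mathcal{B}$ contains $\mathbf{1}_\Omega$ and has diameter at most $\eta$ in $L^1(dV_g)$, and so that
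$$p_i \in D_i \subset B_\eta(p_i) \qquad \text{and} \qquad \theta_\Omega(p_i) - \eta \leq \theta_i \leq \theta_\Omega(p_i).$$
Then $g \in Z$, and by the choice of $g$ it is an interior point of $Z$. Hence, for all $f$ in a neighbourhood of $0$ in $\mathcal{F}$, some bad region in $\mathcal{I}(g_f,t)$ is $\eta$-close to $\Omega$. As $\eta$ was arbitrary, $\Omega$ is persistent, contradicting Proposition \ref{prop: no persistence}. Thus $(g,t) \in \mathcal{U}$, and the proof is complete.
\end{proof}

\begin{remark}
As noted in \cite{MNP25}, one may also restrict to metrics of unit volume. By \eqref{eqn: conformal}, $g_f$ has the same total volume as $g$ exactly when $\int_M f\,dV_g = 0$. The proof above applies with $\mathcal{F}$ replaced by this closed subspace, once $w$ and the $h_j$ are corrected by multiples of a bump function supported in a small ball outside $\overline{\Omega}$.
\end{remark}

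\end{document}
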